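\documentclass[11pt,leqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\def\P{{\mathcal P}}

\title[A Short Proof for Regularized Interaction Energies]
{A Short Proof of the Convergence of Regularized Interaction Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Craig and Topaloglu proved that mollified repulsive-attractive interaction
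energies $\Gamma$-converge to the unmollified energy in the 2-Wasserstein
metric. We give a short proof of their theorem. By Newton's theorem and
Jensen's inequality, mollification raises the kernel by at most a small
constant, so every measure is its own recovery sequence. We also give direct
proofs of the convergence of minimizers and of gradient flows with bounded
density. The results on energies and minimizers extend to all locally
integrable power-law singularities and all positive attraction powers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The object of this paper is the interaction energy
\begin{equation}\label{energy}
 \E(\mu)=\int_\Rd\!\int_\Rd K(x-y)\,d\mu(x)d\mu(y)
\end{equation}
of a probability measure $\mu$ on $\Rd$. The model kernels are the power laws
\begin{equation}\label{powerlaw}
 K(x)=|x|^q/q-|x|^p/p,\qquad -d<p<0<q,
\end{equation}
with $K(0)=+\infty$, under which nearby particles repel and distant particles
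attract. Energies of this kind describe swarming and self-assembly, and their
gradient flow in the 2-Wasserstein metric is formally the aggregation equation
$\rho_t=2\nabla\cdot(\rho\,\nabla K*\rho)$. The existence of minimizers was
established by Simione, Slep\v{c}ev, and Topaloglu \cite{SST} and by Ca\~nizo,
Carrillo, and Patacchini \cite{CCP}.

Since $K$ is singular, computations are carried out on approximations of $\E$.
Ca\~nizo and Patacchini \cite{CP} and Carazzato, Pratelli, and Topaloglu
\cite{CPT2} studied the approximation by finitely many particles. The blob
method of Craig and Bertozzi \cite{CB} also smooths the kernel. Motivated by
that method, Craig and Topaloglu \cite{CT} fixed a radial mollifier $\varphi$,
set $\varphi_\eps(x):=\eps^{-d}\varphi(x/\eps)$, and introduced
\begin{equation}\label{regenergy}
 K_\eps:=\varphi_\eps*K*\varphi_\eps,\qquad
 \E_\eps(\mu):=\int_\Rd\!\int_\Rd K_\eps(x-y)\,d\mu(x)d\mu(y).
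\end{equation}
Their main theorem \cite[Theorem 3.4]{CT} states that $\E_\eps$
$\Gamma$-converges to $\E$ in the 2-Wasserstein metric when
$2-d\leq p<0<q\leq2$. They go on to prove that minimizers converge to
minimizers, and that gradient flows with bounded density converge to gradient
flows.

The work in their proof of $\Gamma$-convergence lies in the recovery sequence.
It is built by a second mollification, with a heat kernel at an intermediate
scale. Its energy is then controlled by a monotonicity formula for Riesz
potentials, bounds on the semiconvexity constant and the metric slope of the
regularized energy, and an HWI-type inequality.

We show that no construction is needed. For the given mollifier $\varphi$,
\begin{equation}\label{key}
 K_\eps(x)\leq K(x)+C\eps^q\qquad\text{for all }x\in\Rd\text{ and }\eps>0.
\end{equation}
Indeed, a radial mollifier lowers $|x|^{2-d}$ and adds a constant to $|x|^2$,
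and the two terms of $K$ are concave increasing functions of these two
quantities. It follows that $\E_\eps\leq\E+C\eps^q$, so the constant sequence
is a recovery sequence. The complete proof of the main theorem consists of
Proposition~\ref{prop:key} and the few lines that follow the statement of
Theorem~\ref{thm:gamma}.

The other two results of \cite{CT} also have short proofs. For minimizers, one
truncation lemma gives both existence and a uniform bound on the support. It
takes the place of the estimates on $\nabla K_\eps$ at infinity, the
concentration compactness lemma, and the theorems of \cite{SST,CCP}. For
gradient flows, we observe that the energies and their slopes converge
\emph{uniformly} on measures with bounded density. This takes the place of the
$\omega$-convexity estimate of \cite{Craig}.

\begin{remark}[Earlier arguments]
We know of no proof of the full theorem in the literature besides that of
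\cite{CT}, but our tools have a long history. Smearing charges radially to
lower their energy is a classical use of Newton's theorem; see
\cite[Chapter 9]{LL} and, for superharmonic kernels, \cite[Section 2]{NRS}.
The closest results to ours are the mollification lemmas of Capet and Friesecke
\cite[Appendix]{CF} for the Coulomb kernel in $\R^3$, and of Carrillo and Shu
\cite[Lemma 2.5]{CS} and Shu \cite[Lemma 3.2]{Shu} for compactly supported
measures. These obtain $\E(\mu*\varphi_\eps)\to\E(\mu)$ by dominating the
mollified kernel, proving that it converges pointwise, and passing to the
limit under the integral. We follow that approach for the extensions in
section~\ref{sec:general}. For the main theorem, the uniform additive bound
\eqref{key} makes the limiting argument unnecessary and puts no condition on
$\mu$. The lower semicontinuity half of the theorem rests on the Portmanteau
theorem, as it does in \cite{CT}.
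\end{remark}

\begin{remark}[Range of parameters]
The cases $-d<p<2-d$ and $q>2$ were left open in
\cite[Remarks 4.4 and 2.9]{CT}, because of obstacles in the construction of
the recovery sequence. The constant sequence works in these cases as well
(Theorem~\ref{thm:general}). Our proof for gradient flows applies when
$1-d<p<0<q\leq2$.
\end{remark}

The plan is as follows. Section~\ref{sec:prelim} lists the standard facts we
use and proves \eqref{key}. Section~\ref{sec:conv} contains the convergence of
energies and minimizers. Section~\ref{sec:general} treats more general
kernels, including all those of \cite[Section 4]{CT}, and
section~\ref{sec:flows} treats gradient flows.

We write $B_r(x)$ for the open ball with center $x$ and radius $r$, and $C$
for positive constants that do not depend on $\eps$. The energy
\eqref{energy} with another kernel $G$ is denoted by $\E_G$, and we set
$K_0:=K$ and $\E_0:=\E$.

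\section{Preliminaries}\label{sec:prelim}

\subsection{Weak-* convergence and the 2-Wasserstein metric}
Let $\P(\Rd)$ be the set of Borel probability measures on $\Rd$, and let
$\P_2(\Rd)$ consist of those with finite second moment. Weak-* convergence in
$\P(\Rd)$ means convergence against all bounded continuous functions. The
2-Wasserstein distance is given by
\[
 d_W^2(\mu,\nu):=\min_\gamma\int_{\Rd\times\Rd}|x-x'|^2\,d\gamma(x,x')
 \in[0,+\infty],
\]
where $\gamma$ ranges over the probability measures with marginals $\mu$ and
$\nu$. It is a metric on $\P_2(\Rd)$. We use the following textbook facts
\cite[Chapters 5 and 7]{AGS}, \cite[Chapter 1]{Bil}.
\begin{itemize}\addtolength{\itemsep}{4pt}
\item[(W1)] Products of weak-* convergent sequences converge weak-* to the
product of the limits. If $\mu_n\to\mu$ weak-* and $f$ is lower semicontinuous
with values in $[0,+\infty]$, then $\liminf_n\int f\,d\mu_n\geq\int f\,d\mu$
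(Portmanteau theorem).
\item[(W2)] Convergence in $d_W$ implies weak-* convergence. The converse
holds for measures supported in a fixed ball.
\item[(W3)] A subset of $\P(\Rd)$ is weak-* relatively compact if and only if
it is tight (Prokhorov's theorem).
\item[(W4)] The distance $d_W$ is jointly weak-* lower semicontinuous. It
dominates the bounded Lipschitz distance, which metrizes weak-* convergence.
\end{itemize}

\subsection{An upper bound for the regularized kernel}
Our hypotheses are those of \cite{CT}. Throughout the paper, the mollifier
satisfies
\begin{itemize}
\item[(M)] $\varphi\in C^\infty(\Rd)$ is radial and nonnegative,
$\int\varphi=1$, and $\varphi(x)\leq C|x|^{-l}$ for some
$l\geq\max\{2d+1,4\}$.
\end{itemize}
In this section and the next, the kernel satisfies
\begin{itemize}
\item[(E)] $K$ is given by \eqref{powerlaw} with $2-d\leq p<0<q\leq2$.
\end{itemize}
In particular $d\geq3$, and $K$ is even, nonnegative, lower semicontinuous,
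and locally integrable.

Let $\Phi:=\varphi*\varphi$. This is a radial probability density, and its
second moment
\[
 \sigma^2:=\int_\Rd|z|^2\Phi(z)\,dz=2\int_\Rd|z|^2\varphi(z)\,dz
\]
is finite because $l>d+2$. With $\Phi_\eps(z):=\eps^{-d}\Phi(z/\eps)$,
Tonelli's theorem gives $K_\eps=K*\Phi_\eps$, so that
\begin{equation}\label{triple}
 \E_\eps(\mu)=\iiint K(x-y-z)\,d\mu(x)\,d\mu(y)\,\Phi_\eps(z)\,dz .
\end{equation}

We recall Newton's theorem \cite[Theorem 9.7]{LL}: for $d\geq3$ and
$r\neq|x|$, the mean of $z\mapsto|x-z|^{2-d}$ over the sphere $|z|=r$ equals
$\max\{|x|,r\}^{2-d}$. For $|x|>r$ this is the mean value property. For
$|x|<r$ the mean is a radial harmonic function of $x$, hence equal to its
value at $x=0$.

\begin{proposition}[Upper bound for $K_\eps$]\label{prop:key}
Assume (E) and (M). Then, for all $x\in\Rd$ and $\eps>0$,
\[
 K_\eps(x)\leq K(x)+(\sigma\eps)^q/q .
\]
\end{proposition}

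\begin{proof}
Since $\Phi_\eps$ is a radial probability density, Newton's theorem and
expansion of the square give
\[
 \int_\Rd|x-z|^{2-d}\,\Phi_\eps(z)\,dz\leq|x|^{2-d},\qquad
 \int_\Rd|x-z|^{2}\,\Phi_\eps(z)\,dz=|x|^2+\sigma^2\eps^2 .
\]
By (E), the exponents $p/(2-d)$ and $q/2$ lie in $(0,1]$. Jensen's inequality
therefore yields
\[
 \int_\Rd|x-z|^{p}\,\Phi_\eps(z)\,dz\leq|x|^{p},\qquad
 \int_\Rd|x-z|^{q}\,\Phi_\eps(z)\,dz
 \leq(|x|^2+\sigma^2\eps^2)^{q/2}\leq|x|^q+(\sigma\eps)^q .
\]
Multiply these by the positive numbers $-1/p$ and $1/q$, and add.
\end{proof}

\section{Convergence of energies and minimizers}\label{sec:conv}

We first show that minimizers exist and have uniformly bounded support. We
then prove the $\Gamma$-convergence theorem, which does not depend on this,
and combine the two results.

The following lemma adapts a device from potential theory with an external
field: restrict the measure to a large ball and renormalize (see the proof of
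\cite[Theorem I.1.3]{ST}). As there is no external field here, we first locate
a ball that holds a fixed share of the mass, as in \cite{CCP,CPT1}.

\begin{lemma}[Truncation]\label{lem:trunc}
Let $M,r>0$, and let $G\colon\Rd\to[0,+\infty]$ be an even Borel function with
$G\geq2M$ outside $B_r(0)$. If $\mu\in\P(\Rd)$ and $\E_G(\mu)<M$, then there
is a ball $B$ of radius $2r$ with $\mu(B)\geq1/2$ such that
$\nu:=\mu|_B/\mu(B)$ satisfies either $\nu=\mu$ or $\E_G(\nu)<\E_G(\mu)$.
\end{lemma}

\begin{proof}
Since $\E_G(\mu)<M$, there is a point $x_0$ with
$\int G(x_0-y)\,d\mu(y)\leq M$. By Markov's inequality,
$\mu(B_r(x_0))\geq1/2$. Let $B:=B_{2r}(x_0)$ and $m:=1-\mu(B)$. If $m=0$, then
$\nu=\mu$, so suppose $m>0$. The pairs $(x,y)$ with one point in $B_r(x_0)$
and the other outside $B$ have $\mu\times\mu$ measure at least $m$. They lie
outside $B\times B$ and satisfy $G(x-y)\geq2M$. Hence
\[
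 (1-m)^2\,\E_G(\nu)\leq\E_G(\mu)-2mM<(1-2m)\,\E_G(\mu)\leq(1-m)^2\,\E_G(\mu).
 \qedhere
\]
\end{proof}

\begin{proposition}[Existence and support of minimizers]\label{prop:exist}
Assume (E) and (M). There is $r>0$ such that, for every $\eps\in[0,1]$, the
energy $\E_\eps$ has a minimizer in $\P(\Rd)$ and every minimizer is
concentrated on a ball of radius $2r$. In particular, $\E_\eps$ has the same
minimizers over $\P(\Rd)$ and over $\P_2(\Rd)$.
\end{proposition}

\begin{proof}
The uniform probability measure $\mu_*$ on $B_1(0)$ has $\E(\mu_*)<+\infty$.
By Proposition~\ref{prop:key}, there is $M$ with $\E_\eps(\mu_*)<M$ for all
$\eps\in[0,1]$. Choose $\rho$ with $\int_{B_\rho(0)}\Phi\geq1/2$. Then, for
all $\eps\in[0,1]$,
\begin{equation}\label{growth}
 K_\eps(x)\geq\tfrac12\inf\{K(y)\colon|y|\geq|x|-\rho\}\longrightarrow+\infty
 \qquad\text{as }|x|\to\infty .
\end{equation}
Thus Lemma~\ref{lem:trunc} applies to all the kernels $K_\eps$ with the same
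$M$ and $r$.

By the lemma and translation invariance, the infimum of $\E_\eps$ over
$\P(\Rd)$ equals its infimum over the measures supported in
$\overline{B_{2r}(0)}$. These form a weak-* compact set. The kernel $K_\eps$
is lower semicontinuous by Fatou's lemma, so $\E_\eps$ is weak-* lower
semicontinuous by (W1), and the infimum is attained. Finally, if $\mu$ is any
minimizer, only the alternative $\nu=\mu$ is possible in
Lemma~\ref{lem:trunc}.
\end{proof}

We come to the main theorem.

\begin{theorem}[$\Gamma$-convergence; cf.\ {\cite[Theorem 3.4]{CT}}]
\label{thm:gamma}
Assume (E) and (M).
\begin{itemize}
\item[(i)] \emph{(Lower semicontinuity)} If $\mu_\eps\to\mu$ weak-* in
$\P(\Rd)$, in particular if $d_W(\mu_\eps,\mu)\to0$, then
$\liminf_{\eps\to0}\E_\eps(\mu_\eps)\geq\E(\mu)$.
\item[(ii)] \emph{(Constant recovery sequence)} For every $\mu\in\P(\Rd)$,
$\lim_{\eps\to0}\E_\eps(\mu)=\E(\mu)$ in $[0,+\infty]$.
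\end{itemize}
Thus $\E_\eps$ $\Gamma$-converges to $\E$ in $(\P_2(\Rd),d_W)$, and also in
$\P(\Rd)$ with the weak-* topology.
\end{theorem}

\begin{proof}
(i) The measures $\mu_\eps\times\mu_\eps\times\Phi_\eps\,dz$ converge weak-*
to $\mu\times\mu\times\delta_0$, and $(x,y,z)\mapsto K(x-y-z)$ is nonnegative
and lower semicontinuous. The claim follows from \eqref{triple} and (W1).

(ii) Proposition~\ref{prop:key} gives
$\E_\eps(\mu)\leq\E(\mu)+(\sigma\eps)^q/q$, so
$\limsup_{\eps\to0}\E_\eps(\mu)\leq\E(\mu)$. Part (i) with $\mu_\eps=\mu$
gives the matching lower bound.
\end{proof}

\begin{corollary}[Convergence of minimizers; cf.\ {\cite[Corollary 3.7]{CT}}]
\label{cor:min}
Assume (E) and (M), and let $\mu_\eps$ minimize $\E_\eps$ over $\P_2(\Rd)$.
Every sequence $\eps\to0$ has a subsequence along which suitable translates of
$\mu_\eps$ converge in $d_W$ to a minimizer of $\E$ over $\P_2(\Rd)$.
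\end{corollary}

\begin{proof}
By Proposition~\ref{prop:exist}, we may translate each $\mu_\eps$ with
$\eps\leq1$ so that it is supported in $\overline{B_{2r}(0)}$. By (W3) and
(W2), a subsequence converges in $d_W$ to some $\mu\in\P_2(\Rd)$. For every
$\nu\in\P_2(\Rd)$, Theorem~\ref{thm:gamma} gives
\[
 \E(\mu)\leq\liminf_{\eps\to0}\E_\eps(\mu_\eps)
 \leq\lim_{\eps\to0}\E_\eps(\nu)=\E(\nu). \qedhere
\]
\end{proof}

\begin{remark}[Rate for the minimal energy]
Since $\varphi$ is even, \eqref{triple} and Tonelli's theorem give
$\E_\eps(\mu)=\E(\mu*\varphi_\eps)\geq\min\E$. Together with
Proposition~\ref{prop:key}, this shows that, for $0<\eps\leq1$,
\[
 0\leq\min\E_\eps-\min\E\leq(\sigma\eps)^q/q .
\]
\end{remark}

\begin{remark}[Sequences of bounded energy]
The compactness statement \cite[Proposition 3.6]{CT} follows from the first
step in the proof of Lemma~\ref{lem:trunc}. If $\E_\eps(\mu_\eps)<M$ for
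$\eps\leq1$, choose $x_\eps$ with $K_\eps*\mu_\eps(x_\eps)\leq M$. Then
$\mu_\eps(\Rd\setminus B_s(x_\eps))\leq M/\inf_{|x|\geq s}K_\eps(x)$, which by
\eqref{growth} tends to zero as $s\to\infty$, uniformly in $\eps$. The
translated measures are therefore tight, and (W3) applies.
\end{remark}

\section{More general kernels}\label{sec:general}

We now let $d\geq1$ and replace (E) by either of the following hypotheses.
\begin{itemize}\addtolength{\itemsep}{4pt}
\item[(A)] $K$ is even, $K(x)\to+\infty$ as $|x|\to\infty$, and $K=K^a+K^r$,
where $K^a$ is continuous, $|K^a(x)|\leq C(1+|x|^2)$, and $K^r$ is
superharmonic on $\Rd$.
\item[(B)] $K$ is given by \eqref{powerlaw} with $-d<p<0<q$, and
$\int|z|^q\varphi(z)\,dz<+\infty$.
\end{itemize}
A superharmonic function is taken in its usual pointwise representative
\cite[Theorem 9.3]{LL}. It is locally integrable and lower semicontinuous with
values in $(-\infty,+\infty]$, and its mean over any sphere is at most its
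value at the center.

Hypothesis (A) is implied by the conditions (H1)--(H5) of
\cite[Section 4]{CT}. It omits their differentiability and monotonicity
requirements, and we do not need $\varphi$ to have compact support. A kernel
satisfying (A) is bounded below, so after adding a constant we may assume
$K\geq0$. The moment condition in (B) follows from (M) when $q\leq2$.

\begin{theorem}[General kernels]\label{thm:general}
Assume (M) and either (A) or (B). Then the conclusions of
Proposition~\ref{prop:exist}, Theorem~\ref{thm:gamma}(i), and
Corollary~\ref{cor:min} hold, and that of Theorem~\ref{thm:gamma}(ii) holds
for all $\mu\in\P_2(\Rd)$. In particular, $\E_\eps$ $\Gamma$-converges to $\E$
in $(\P_2(\Rd),d_W)$.
\end{theorem}

\begin{proof}
The kernel is still even, nonnegative, lower semicontinuous, and locally
integrable, and it tends to $+\infty$ at infinity. So we only need a
substitute for Proposition~\ref{prop:key}. We claim that, for all $x\in\Rd$,
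\begin{equation}\label{substitute}
 \sup_{0<\eps\leq1}K_\eps(x)\leq C\big(K(x)+1+|x|^2\big)
 \qquad\text{and}\qquad
 \limsup_{\eps\to0}K_\eps(x)\leq K(x).
\end{equation}
Proposition~\ref{prop:key} was used twice in the proofs in question. The first
use was to bound $\E_\eps(\mu_*)$, which the first inequality in
\eqref{substitute} also does. The second was to show
$\limsup_{\eps\to0}\E_\eps(\mu)\leq\E(\mu)$. This is trivial if
$\E(\mu)=+\infty$. For $\mu\in\P_2(\Rd)$ of finite energy, it follows from
\eqref{substitute} and the reverse Fatou lemma. It remains to prove
\eqref{substitute}.

\medskip
\noindent Case (A). Since $\Phi_\eps$ is radial, integrating the mean value
inequality for $K^r$ over the radius gives
\[
 K_\eps(x)\leq K(x)+\int_\Rd\big(K^a(x-\eps z)-K^a(x)\big)\Phi(z)\,dz .
\]
For $\eps\leq1$, the difference in parentheses is bounded in absolute value by
$C(1+|x|^2+|z|^2)$. Hence the integral is at most $C(1+|x|^2)$, and it tends
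to zero by dominated convergence.

\medskip
\noindent Case (B). For $\eps\leq1$ we have
$|x-\eps z|^q\leq2^q(|x|^q+|z|^q)$. Hence $\int|x-\eps z|^q\Phi(z)\,dz$ is at
most $C(1+|x|^q)$, and it tends to $|x|^q$ by dominated convergence.

For the repulsive term we may assume $x\neq0$, since $K(0)=+\infty$. By (M),
\[
 \Phi(z)\leq2\sup_{|w|\geq|z|/2}\varphi(w)\leq C|z|^{-d},
\]
and by scaling $\Phi_\eps(z)\leq C|z|^{-d}$ with the same constant. Let
$0<\theta\leq1/2$. On the ball $B_{\theta|x|}(x)$ we then have
$\Phi_\eps\leq C|x|^{-d}$. Integrating separately over this ball and its
complement, we find
\[
 \int_\Rd|x-z|^p\,\Phi_\eps(z)\,dz\leq C\theta^{d+p}|x|^p
 +\int_\Rd\max\{|x-z|,\theta|x|\}^p\,\Phi_\eps(z)\,dz ,
\]
with $C$ independent of $x$ and $\theta$. For $\theta=1/2$, the right side is
at most $C|x|^p$, which gives the first part of \eqref{substitute}. For fixed
$\theta$, the function $z\mapsto\max\{|x-z|,\theta|x|\}^p$ is bounded and
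continuous, so the last integral tends to $|x|^p$ as $\eps\to0$. Letting
$\theta\to0$ afterwards gives the second part.
\end{proof}

\begin{remark}[Other metrics]
The lower bound needs only weak-* convergence, and the recovery sequence is
constant. The $\Gamma$-convergence therefore holds on any subset of
$\P_2(\Rd)$, for any metric whose convergence implies weak-* convergence. This
includes the $q$-Wasserstein and $\infty$-Wasserstein distances proposed in
\cite[Remark 2.9]{CT}.
\end{remark}

\section{Convergence of gradient flows}\label{sec:flows}

In this section, $K$ is given by \eqref{powerlaw} with $1-d<p<0<q\leq2$, a
range that contains (E). As in \cite{CT}, we fix $R>0$ and work in the metric
space $(\P_{2,R}(\Rd),d_W)$ of measures in $\P_2(\Rd)$ with density at most
$R$.

\subsection{Curves of maximal slope}
We recall the definitions from \cite[Chapter 1]{AGS}. A curve $u$ is
\emph{2-absolutely continuous} on an interval if
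$d_W(u(s),u(t))\leq\int_s^tv$ for some $v\in L^2$ and all $s\leq t$. In that
case the metric derivative $|u'|(t):=\lim_{s\to t}d_W(u(s),u(t))/|s-t|$ exists
a.e., and it is the smallest such $v$ \cite[Theorem 1.1.2]{AGS}.

A function $g\geq0$ is a \emph{strong upper gradient} of a functional $\F$ if,
along every such curve, $g\circ u$ is measurable and
\begin{equation}\label{upper}
 |\F(u(t))-\F(u(s))|\leq\int_s^tg(u(\tau))\,|u'|(\tau)\,d\tau
 \qquad\text{for all }s\leq t .
\end{equation}
A locally 2-absolutely continuous curve $u$ on $(0,T)$ is a \emph{curve of
maximal slope} for $\F$ with respect to $g$ if $\F\circ u$ agrees a.e.\ with a
nonincreasing function $\phi$ such that
\begin{equation}\label{maxslope}
 \phi'\leq-\tfrac12|u'|^2-\tfrac12g(u)^2\qquad\text{a.e.\ in }(0,T).
\end{equation}
Its initial value $u(0)$ is the limit of $u(t)$ in $d_W$ as $t\to0$.

\subsection{Energies and slopes on bounded densities}
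Call a kernel $G$ \emph{admissible} if $G=U+V$, where $U$ and $V$ are even,
$U\in W^{1,1}(\Rd)$, and $V\in C^2(\Rd)$ has bounded Hessian. Then $\E_G$ and
\[
 g_G(\mu):=2\|\nabla G*\mu\|_{L^2(\mu)}
\]
are finite on $\P_{2,R}(\Rd)$. The kernel $K$ is admissible: take $U=\chi K$
and $V=(1-\chi)K$, where $\chi\in C_c^\infty(\Rd)$ is radial and equals $1$
near the origin. Here $U\in W^{1,1}$ because $p>1-d$, and $D^2V$ is bounded
because $q\leq2$. It follows that $K_\eps=U*\Phi_\eps+V*\Phi_\eps$ is
admissible as well. We write $g:=g_K$ and $g_\eps:=g_{K_\eps}$.

\begin{lemma}[Uniform approximation]\label{lem:unif}
The following limits are uniform on $\P_{2,R}(\Rd)$.
\begin{itemize}
\item[(i)] If $G=U+V$ is admissible, there are even $U_k\in C_c^\infty(\Rd)$
such that $G_k:=U_k+V$ satisfies $\E_{G_k}\to\E_G$ and $g_{G_k}\to g_G$.
\item[(ii)] As $\eps\to0$, $\E_\eps\to\E$ and $g_\eps\to g$.
\end{itemize}
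\end{lemma}

\begin{proof}
For admissible $G$ and $H$, and $\mu\in\P_{2,R}(\Rd)$,
\[
 |\E_G(\mu)-\E_H(\mu)|\leq\|(G-H)*\mu\|_{L^\infty},\qquad
 |g_G(\mu)-g_H(\mu)|\leq2\|(\nabla G-\nabla H)*\mu\|_{L^\infty}.
\]
Moreover, $\|f*\mu\|_{L^\infty}\leq\min\{R\|f\|_{L^1},\|f\|_{L^\infty}\}$. For
(i), it is therefore enough to choose $U_k\to U$ in $W^{1,1}$. For (ii), note
that $U*\Phi_\eps\to U$ in $W^{1,1}$. With $L:=\|D^2V\|_{L^\infty}$, Taylor's
formula and the evenness of $\Phi$ give
$|V*\Phi_\eps-V|\leq L\sigma^2\eps^2/2$ and
$|\nabla V*\Phi_\eps-\nabla V|\leq L\sigma\eps$.
\end{proof}

Part (i) reduces the next two lemmas to kernels with bounded Hessian. For a
chain rule for interaction energies that is also proved by regularization and
without convexity, see \cite[Proposition A.1]{EHS}.

\begin{lemma}[Upper gradients]\label{lem:upper}
If $G$ is admissible, then $\E_G$ and $g_G$ are continuous on
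$(\P_{2,R}(\Rd),d_W)$, and $g_G$ is a strong upper gradient of $\E_G$.
\end{lemma}

\begin{proof}
Continuity and \eqref{upper} are preserved by uniform limits. By
Lemma~\ref{lem:unif}(i), we may thus assume that $G\in C^2$ and
$\|D^2G\|_{L^\infty}\leq L$.

Let $\gamma$ be an optimal plan between $\mu$ and $\nu$, and let
$\delta:=d_W(\mu,\nu)$. Expand $G(x'-y')$ about $x-y$ and integrate against
$d\gamma(x,x')\,d\gamma(y,y')$. Since $\nabla G$ is odd, the linear term is
$2\int(\nabla G*\mu)(x)\cdot(x'-x)\,d\gamma$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{taylor}
 |\E_G(\nu)-\E_G(\mu)|\leq g_G(\mu)\,\delta+2L\delta^2 .
\end{equation}
Also $|\nabla G*\nu(x')-\nabla G*\mu(x)|\leq L(|x'-x|+\delta)$, and taking
norms in $L^2(\gamma)$ gives $|g_G(\nu)-g_G(\mu)|\leq4L\delta$. So both
functionals are continuous.

Along a 2-absolutely continuous curve $u$, the function $g_G\circ u$ is
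therefore continuous and locally bounded. By \eqref{taylor}, $\E_G\circ u$ is
locally absolutely continuous, with $|(\E_G\circ u)'|\leq g_G(u)|u'|$ a.e.
Integration gives \eqref{upper}.
\end{proof}

\begin{lemma}[Lower semicontinuity of the slope]\label{lem:slope}
Let $\mu_n,\mu\in\P_{2,R}(\Rd)$, with $\mu_n\to\mu$ weak-* and
$\sup_n\E(\mu_n)<+\infty$. Then $\liminf_ng(\mu_n)\geq g(\mu)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:unif}(i), it suffices to prove the conclusion for $g_G$,
where $G$ is smooth and equals $K$ outside a compact set. Then $\nabla G$ is
Lipschitz and $|\nabla G(x)|\leq C(1+|x|)^{q-1}$.

By tightness, there is $r$ with $\mu_n(B_r(0))\geq1/2$ for all $n$. Thus
\[
 \frac1{2q}\int_\Rd(|x|-r)_+^q\,d\mu_n(x)\leq\E(\mu_n),
\]
and the $q$-th moments of $\mu_n$ are bounded. For each $x$, the continuous
function $\nabla G(x-\cdot)$ is therefore uniformly integrable with respect to
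$\{\mu_n\}$, and so $\nabla G*\mu_n(x)\to\nabla G*\mu(x)$. The convergence is
locally uniform, because these functions have a common Lipschitz constant.
Hence, for $\zeta\in C_c(\Rd)$ with $0\leq\zeta\leq1$,
\[
 \liminf_n\int_\Rd|\nabla G*\mu_n|^2\,d\mu_n
 \geq\lim_n\int_\Rd\zeta\,|\nabla G*\mu_n|^2\,d\mu_n
 =\int_\Rd\zeta\,|\nabla G*\mu|^2\,d\mu .
\]
Now let $\zeta$ increase to $1$.
\end{proof}

\subsection{Convergence of the curves of maximal slope}
We pass to the limit in the energy dissipation inequality. This is Serfaty's
scheme \cite{Serfaty}, which is also used in \cite{CT}, and we treat the
metric derivatives as is done there. The argument is short enough to give in
full.

\begin{theorem}[Convergence of gradient flows; cf.\ {\cite[Theorem 5.6]{CT}}]
\label{thm:flows}
Assume (M), and let $K$ be given by \eqref{powerlaw} with $1-d<p<0<q\leq2$.
Let $\mu_\eps\colon[0,T)\to\P_{2,R}(\Rd)$ be curves of maximal slope for
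$\E_\eps$ with respect to $g_\eps$. Suppose that, for some
$\mu(0)\in\P_{2,R}(\Rd)$,
\[
 \mu_\eps(0)\to\mu(0)\ \text{ weak-*}\qquad\text{and}\qquad
 \E_\eps(\mu_\eps(0))\to\E(\mu(0)).
\]
Then every sequence $\eps\to0$ has a subsequence along which
$\mu_\eps(t)\to\mu(t)$ weak-* for all $t\in[0,T)$, where
$\mu\colon[0,T)\to\P_{2,R}(\Rd)$ is a curve of maximal slope for $\E$ with
respect to its strong upper gradient $g$. Along this subsequence,
\begin{gather*}
 \E_\eps(\mu_\eps(t))\to\E(\mu(t))\quad\text{for all }t\in[0,T),\\
 g_\eps(\mu_\eps)\to g(\mu)\quad\text{and}\quad|\mu_\eps'|\to|\mu'|
 \quad\text{in }L^2(0,t)\text{ for all }t<T .
\end{gather*}
\end{theorem}

\begin{proof}
Integrating \eqref{maxslope}, and using the continuity of $\E_\eps$ from
Lemma~\ref{lem:upper}, we obtain for all $t\in[0,T)$
\begin{equation}\label{edi}
 \E_\eps(\mu_\eps(t))+\frac12\int_0^t|\mu_\eps'|^2\,d\tau
 +\frac12\int_0^tg_\eps(\mu_\eps)^2\,d\tau\leq\E_\eps(\mu_\eps(0)).
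\end{equation}
All three terms on the left are nonnegative, and along the given sequence the
right side is bounded by some $M$.

\medskip
\noindent Step 1 (Compactness). By \eqref{edi}, we may assume that
$|\mu_\eps'|$ converges weakly in $L^2(0,T)$ to some $v$. Moreover, for
$0\leq s\leq t<T$,
\[
 d_W(\mu_\eps(s),\mu_\eps(t))\leq\int_s^t|\mu_\eps'|\,d\tau\leq\sqrt{2M(t-s)}.
\]
Markov's inequality, applied to an optimal plan, then gives
\[
 \mu_\eps(t)\big(\Rd\setminus B_{2r}(0)\big)
 \leq\mu_\eps(0)\big(\Rd\setminus B_r(0)\big)+2Mt/r^2 ,
\]
so $\{\mu_\eps(t)\}$ is tight for each $t$. By (W3), (W4), and the
Arzel\`a--Ascoli theorem, a subsequence satisfies $\mu_\eps(t)\to\mu(t)$
weak-* for all $t\in[0,T)$.

The density bound passes to the limit, and
$d_W(\mu(s),\mu(t))\leq\int_s^tv\,d\tau$ by (W4). Taking $s=0$ shows that
$\mu(t)$ has finite second moment. Thus $\mu$ is a 2-absolutely continuous
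curve in $\P_{2,R}(\Rd)$, and $|\mu'|\leq v$ a.e.

\medskip
\noindent Step 2 (Passage to the limit). By \eqref{edi} and
Lemma~\ref{lem:unif}(ii), $\E(\mu_\eps(\tau))\leq M+1$ for small $\eps$.
Lemmas~\ref{lem:unif}(ii) and \ref{lem:slope} then give
\begin{equation}\label{slopeliminf}
 \liminf_{\eps\to0}g_\eps(\mu_\eps(\tau))\geq g(\mu(\tau))
 \qquad\text{for all }\tau\in[0,T).
\end{equation}
Fix $t<T$. The lower limits of the three terms on the left of \eqref{edi} are
at least
\begin{equation}\label{three}
 \E(\mu(t)),\qquad\frac12\int_0^tv^2\,d\tau,\qquad
 \frac12\int_0^tg(\mu)^2\,d\tau .
\end{equation}
The first bound follows from Lemma~\ref{lem:unif}(ii) and (W1), the second
from weak convergence, and the third from \eqref{slopeliminf} and Fatou's
lemma. Hence the sum of the numbers in \eqref{three} is at most $\E(\mu(0))$.
On the other hand, Lemma~\ref{lem:upper} and Young's inequality give
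\begin{equation}\label{reverse}
 \E(\mu(0))\leq\E(\mu(t))+\frac12\int_0^t|\mu'|^2\,d\tau
 +\frac12\int_0^tg(\mu)^2\,d\tau .
\end{equation}
Since $|\mu'|\leq v$, we conclude that $v=|\mu'|$ a.e., that \eqref{reverse}
is an equality, and that each term on the left of \eqref{edi} converges to its
counterpart in \eqref{three}.

Differentiating the equality \eqref{reverse} in $t$ shows that $\mu$ is a
curve of maximal slope. The functions $|\mu_\eps'|$ converge weakly in
$L^2(0,t)$ and their norms converge to the norm of the limit, so they converge
strongly. Finally, the norms of $g_\eps(\mu_\eps)$ in $L^2(0,t)$ converge to
that of $g(\mu)$, while \eqref{slopeliminf} and Fatou's lemma give
\[
 \liminf_{\eps\to0}\int_0^tg_\eps(\mu_\eps)\,g(\mu)\,d\tau
 \geq\int_0^tg(\mu)^2\,d\tau .
\]
Expanding the square shows that
$\int_0^t|g_\eps(\mu_\eps)-g(\mu)|^2\,d\tau\to0$.
\end{proof}

\begin{remark}[Initial data]
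By Lemma~\ref{lem:unif}(ii), the hypothesis on the initial data holds for
$\mu_\eps(0)=\mu(0)$. No smoothing of the initial measure is required.
\end{remark}

\end{document}
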